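\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{de}{Definition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ren}{\mathrm{ren}}

\begin{document}

\title{From normal forms to the Birkhoff decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of F.~Menous: in a complete graded Lie algebra, regularizing a non-invertible derivation $d$ into $d+\eps\delta$ and taking a Birkhoff decomposition produces a normal form. Instead of solving the regularized equation and studying the poles of the solution, we build the two Birkhoff factors separately and multiply them. The regular factor and the normal form come from the ordinary normalization recursion, run over power series in $\eps$. The proof uses neither a formula for the inverse of $d+\eps\delta$ nor the existence theorem for Birkhoff decompositions, and the graded components may have any dimension.
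\end{abstract}

\maketitle

\section{Introduction.}

In the approach of A.~Connes and D.~Kreimer to perturbative quantum field theory (see \cite{ck1}, \cite{ck2}), a regularized theory is a group element $\varphi$ whose coefficients are Laurent series in $\eps$. One renormalizes it by writing $\varphi=\varphi^-\varphi^+$, with all the poles in $\varphi^-$, and setting $\eps=0$ in $\varphi^+$. F.~Menous discovered that this procedure also computes normal forms of resonant vector fields. In his Lie algebraic setting, linearization amounts to an equation $d\varphi=\varphi u$, and resonance means that the derivation $d$ has a kernel. His main theorem \cite[Theorem 5]{Men} says that if one renormalizes the solution of
\[
(d+\eps\delta)\varphi=\varphi u,
\]
for a suitable second derivation $\delta$, the result conjugates $u$ to an element $\beta$ of $\ker d$.

The proof in \cite{Men} starts from an explicit inverse of $d+\eps\delta$ (Lemma 3 there), which gives $\varphi$. The Birkhoff decomposition theorem is then applied, and a comparison of powers of $\eps$ shows that the logarithmic derivative $\beta$ of $\varphi^-$ is constant. Finally, an induction on polar parts (Lemma 4 there) shows that $d$ annihilates $\varphi^-$ and $\beta$. The only other proof we know is that of J.-C.~Novelli, T.~Paul, D.~Sauzin and J.-Y.~Thibon \cite[Section 2]{NPST}. It goes through the same stages, in the particular case of moulds, where $d$ and $\delta$ are diagonal and commute.

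We proceed in the opposite order. Our observation is that, over power series in $\eps$, the \emph{constant} elements of $\ker d$ form a complement to the image of $d+\eps\delta$. The usual normalization recursion therefore yields $\varphi^+$ and $\beta$ at once, without meeting a pole. The same recursion, run inside $\ker d$, yields $\varphi^-$, and the Leibniz rule shows that the product is $\varphi$. The properties of $\beta$ and $\varphi^-$ which had to be proved now hold by construction, and all four stages above disappear.

The recursion itself is not new. It is that of Poincar\'e and Dulac (see \cite{IY}), and it also underlies Theorems 1 and 3 of \cite{Men}. The recovery of counter terms from a beta function goes back to \cite{ck2} (see also \cite{EFGBP}). Separating a singular factor from a regular one is also reminiscent of the divergent phase in adiabatic perturbation theory (see \cite{GL}, \cite{Sol}). No result of these works is used in the proof.

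Section \ref{secnot} fixes the notation and section \ref{secrec} contains the recursion. The theorem is stated and proved in section \ref{secmain}. In section \ref{secmore} we check that it covers general coefficient algebras as well as moulds.

\section{Lie algebras and Laurent series.}\label{secnot}

Let $k$ be a field of characteristic $0$ and $L=\prod_{n\geq1}L_n$ a complete graded Lie algebra over $k$. We make no assumption on $\dim L_n$. The component of degree $n$ of an element $x$ is written $x_n$. Let $\cU=\prod_{n\geq0}\cU_n$ be the completed enveloping algebra of $L$. The exponential is injective on $L$, and $G=\exp(L)\subset\cU$ is a group by the Baker--Campbell--Hausdorff formula (see \cite[Chapter 2]{bour}).

Derivations are $k$-linear and graded: they preserve each component and act componentwise. A derivation of $L$ extends to a derivation of the associative algebra $\cU$, which we denote by the same letter.

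For a graded space $V=\prod_n V_n$ we put
\[
V^{\cA}=\prod_n V_n((\eps)),\qquad V^+=\prod_n V_n[[\eps]],\qquad V^-=\prod_n \eps^{-1}V_n[\eps^{-1}].
\]
If $\dim V_n<\infty$, then $V_n((\eps))=\cA\otimes V_n$ with $\cA=k((\eps))$, so these are the spaces used in \cite{Men}. All computations take place in the algebra $\cU^{\cA}$, on which derivations of $L$ act coefficient by coefficient. It contains the Lie algebras $L^{\cA}$, $L^\pm$ and the groups $G^{\cA}=\exp(L^{\cA})$, $G^\pm=\exp(L^\pm)$.

A \emph{Birkhoff decomposition} of $\varphi\in G^{\cA}$ is a factorization $\varphi=\varphi^-\varphi^+$ with $\varphi^\pm\in G^\pm$. There is at most one, because $L^-\cap L^+=\{0\}$ and hence $G^-\cap G^+=\{1\}$.

\section{Derivations and conjugacy.}\label{secrec}

The following terminology is that of \cite{Men}.

\begin{de}
Let $d$ be a derivation of $L$. An element $g\in G$ \emph{$d$-conjugates} $u\in L$ to $\beta\in L$ if $d(g)+\beta g=gu$. If moreover $d\beta=0$, then $\beta$ is a \emph{normal form} of $u$.
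\end{de}

A conjugacy equation can be solved uniquely as soon as its linearization can.

\begin{lem}\label{rec}
Let $D$ be a derivation of $\cU^{\cA}$, let $M=\prod_{n\geq1}M_n$ be a graded Lie $k$-subalgebra of $L^{\cA}$ stable by $D$, and let $S=\prod_{n\geq1}S_n$ be a graded subspace of $M$. Suppose that, for every $n$, the map
\[
S_n\times M_n\to M_n,\qquad (b,a)\mapsto b+Da
\]
is bijective (resp.\ injective). Then for any $u\in M$ there is exactly one (resp.\ at most one) pair $(\beta,g)\in S\times\exp(M)$ such that
\begin{equation}\label{conj}
D(g)+\beta g=gu.
\end{equation}
\end{lem}

\begin{proof}
Write $g=e^{\alpha}$ with $\alpha\in M$, and set $f(t)=e^{-t\alpha}\bigl(D(e^{t\alpha})+\beta e^{t\alpha}\bigr)$. Each component of $f$ is a polynomial in $t$, we have $f(0)=\beta$, and (\ref{conj}) means $f(1)=u$. Since $D(\alpha e^{t\alpha})=(D\alpha)e^{t\alpha}+\alpha D(e^{t\alpha})$,
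\[
f'(t)=e^{-t\alpha}\bigl(D\alpha+[\beta,\alpha]\bigr)e^{t\alpha}=e^{-t\ad_\alpha}\bigl(D\alpha+[\beta,\alpha]\bigr).
\]
Integration gives a version of the Magnus formula \cite{Mag}:
\[
f(1)=\beta+\sum_{s\geq0}\frac{(-\ad_\alpha)^s}{(s+1)!}\bigl(D\alpha+[\beta,\alpha]\bigr).
\]
All degrees are positive, so (\ref{conj}) is equivalent to the system
\[
\beta_n+D\alpha_n=u_n-R_n\qquad(n\geq1),
\]
where $R_n\in M_n$ is a combination of brackets of the $\beta_i$, $\alpha_i$, $D\alpha_i$ with $i<n$. Once the lower components are known, the $n$-th equation has exactly one (resp.\ at most one) solution $(\beta_n,\alpha_n)\in S_n\times M_n$.
\end{proof}

\section{Renormalization from normalization.}\label{secmain}

\subsection{Main theorem.}

Here is Theorem 5 of \cite{Men}, with no restriction on dimensions and with uniqueness included in the statement.

\begin{thm}[Menous]\label{main}
Let $d$ and $\delta$ be derivations of $L$ and put $K=\ker_L d$. Assume that
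\begin{enumerate}
\item $L=K\oplus d(L)$,
\item $\delta(K)\subset K$,
\item $\delta:K\to K$ is bijective.
\end{enumerate}
For any $u\in L$, the equation
\begin{equation}\label{reg}
(d+\eps\delta)\varphi=\varphi u
\end{equation}
has a unique solution $\varphi\in G^{\cA}$. This solution has a Birkhoff decomposition $\varphi=\varphi^-\varphi^+$, and $\varphi^{\ren}=\varphi^+|_{\eps=0}\in G$ $d$-conjugates $u$ to a normal form $\beta\in K$. Moreover,
\begin{equation}\label{counter}
\delta\varphi^-=\varphi^-(\eps^{-1}\beta)\qquad\text{and}\qquad d\varphi^-=0.
\end{equation}
\end{thm}

The mechanism is already visible on the toy model of \cite{Men}. This is the abelian Lie algebra with $L_{m+1}=\mathbb{C}e_m$, where $e_m=x^my^2\partial_y$ for $m\geq0$, and with $d=\ad_{x\partial_x}$, $\delta=\ad_{x\partial_x+y\partial_y}$. Thus $de_m=me_m$, $\delta e_m=(m+1)e_m$ and $K=\mathbb{C}e_0$. Given $u=\sum\mu_me_m$, look for a constant $\beta\in K$ and for $\alpha\in L^+$ such that $\beta+(d+\eps\delta)\alpha=u$. The only solution is
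\[
\beta=\mu_0e_0,\qquad \alpha=\sum_{m\geq1}\frac{\mu_m}{m+(m+1)\eps}\,e_m .
\]
So the normal form and $\varphi^+=e^{\alpha}$ are found first, and $\varphi^-=\exp(\eps^{-1}\mu_0e_0)$ is then deduced from $\beta$.

\subsection{Proof of theorem \ref{main}.}

Write $d_\eps=d+\eps\delta$. Since $d$ and $\delta$ are graded derivations, $K=\prod K_n$ is a graded Lie subalgebra of $L$ and the three hypotheses hold in each degree. We need one fact from linear algebra.

\begin{lem}\label{lin}
For every $n$, the following map is bijective:
\[
K_n\times L_n[[\eps]]\to L_n[[\eps]],\qquad (b,a)\mapsto b+d_\eps a.
\]
\end{lem}

\begin{proof}
By (2), both $d$ and $\delta$ act on $Q=L_n/K_n$. The action of $d$ is surjective because $L_n=K_n+d(L_n)$, and injective because $K_n\cap d(L_n)=\{0\}$. Hence $d_\eps$, a power series with invertible constant term, is bijective on $Q[[\eps]]$.

Let $v\in L_n[[\eps]]$. Read modulo $K_n[[\eps]]$, the equation $b+d_\eps a=v$ thus holds for exactly one class of $a$. Fix $a'$ in this class and write $a=a'+c$ with $c\in K_n[[\eps]]$. The equation becomes
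\[
b+\eps\,\delta c=v-d_\eps a',
\]
where the right-hand side lies in $K_n[[\eps]]$. Its constant term gives $b$ and, by (3), its other terms give a unique $c$.
\end{proof}

\emph{The regular factor.} By lemma \ref{lin}, we may apply lemma \ref{rec} with $D=d_\eps$, $M=L^+$ and $S=K$. We obtain $\beta\in K$ and $\varphi^+\in G^+$ such that
\begin{equation}\label{plus}
d_\eps\varphi^++\beta\varphi^+=\varphi^+u.
\end{equation}
At $\eps=0$, this says that $\varphi^{\ren}$ $d$-conjugates $u$ to $\beta$.

\smallskip
\emph{The polar factor.} By (3), we may apply lemma \ref{rec} with $D=\delta$, $M=K^-$ and $S=\{0\}$ to the element $\eps^{-1}\beta\in K^-$. We obtain $\varphi^-\in\exp(K^-)\subset G^-$ with $\delta\varphi^-=\varphi^-(\eps^{-1}\beta)$. As $d$ vanishes on $K^-$, we also have $d\varphi^-=0$. This is (\ref{counter}), and it gives $d_\eps\varphi^-=\varphi^-\beta$.

\smallskip
\emph{The product.} By the Leibniz rule and (\ref{plus}),
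\[
d_\eps(\varphi^-\varphi^+)=\varphi^-\bigl(\beta\varphi^++d_\eps\varphi^+\bigr)=\varphi^-\varphi^+u.
\]
So $\varphi=\varphi^-\varphi^+\in G^{\cA}$ solves (\ref{reg}), and it comes with its Birkhoff decomposition.

\smallskip
\emph{Uniqueness.} By lemma \ref{lin}, $d_\eps$ is injective on $L_n[[\eps]]$, hence on $L_n((\eps))$ after multiplication by a power of $\eps$. Lemma \ref{rec}, with $D=d_\eps$, $M=L^{\cA}$ and $S=\{0\}$, shows that (\ref{reg}) has no other solution. \qed

\section{Further remarks.}\label{secmore}

The universal property of $\cU$ served only to extend $d$ and $\delta$. The proof is therefore valid in any complete graded unital associative algebra which contains $L$ as a graded Lie subalgebra and to which $d$ and $\delta$ extend as derivations. Here are two instances.

\subsection{Coefficients in an algebra.}

Let the $L_n$ be finite dimensional and let $\cB$ be a commutative $k$-algebra. Replace $L_n$ and $\cU_n$ by $\cB\otimes L_n$ and $\cB\otimes\cU_n$. Since $(\cB\otimes L_n)((\eps))=\cB((\eps))\otimes L_n$, we get the version of the theorem over $\cB$ which is mentioned after its statement in \cite{Men}.

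\subsection{Moulds.}

Fix an alphabet and a $k$-valued function $\lambda$ on it. Take for $\cU$ the algebra of moulds graded by the length of words, and for $L$ the Lie algebra of alternal moulds, so that $G$ is the group of symmetral moulds (see \cite{Eca}). Let $d$ multiply the value at a word $n_1\cdots n_r$ by $\lambda(n_1)+\dots+\lambda(n_r)$, and let $\delta$ multiply it by $r$.

All the shuffles of two given words have the same sum $\sum\lambda(n_i)$, so multiplication by any function of this sum preserves alternality. This gives hypothesis (1), and (2) and (3) are clear. Let $u$ be the mould equal to $1$ on the words of length one and to $0$ elsewhere. Theorem \ref{main} is then the solution of the mould equation obtained in \cite[Section 2.3]{NPST}, where $(\varphi^-)^{-1}$, $\beta$ and $\varphi^{\ren}$ are called $U_-$, $R$ and $S$. The residue formula for $R$ given there amounts to $\beta=\delta\Res\varphi^-$, which is the coefficient of $\eps^{-1}$ in the first identity of (\ref{counter}).

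\section{Conclusion.}

The proof also characterizes the normal form selected by renormalization. Among all the pairs $(\beta,g)\in K\times G$ such that $g$ $d$-conjugates $u$ to $\beta$, the pair $(\beta,\varphi^{\ren})$ is the only one for which $g$ extends to a power series in $G^+$ that $(d+\eps\delta)$-conjugates $u$ to the \emph{same} $\beta$. This is the uniqueness of the solution of (\ref{plus}). In particular, $\beta$ and $\varphi^{\ren}$ can be computed without computing any counter term.

\end{document}
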